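\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\cl}{\overline{\Omega}}

\begin{document}

\title[Sharp regularity for oblique reflection]{Sharp regularity conditions for degenerate stochastic and partial differential equations with oblique reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded domains with $\mathcal{C}^{1,\alpha}$ boundary, $0<\alpha\le1$, and oblique directions of reflection of class $\mathcal{C}^{1,\beta}$, where $\beta=0$ stands for Lipschitz continuity. When $\alpha+\beta\ge1$, we prove strong existence and pathwise uniqueness for reflected stochastic differential equations with Lipschitz, possibly degenerate, coefficients. Under the same condition we prove a comparison principle and existence of viscosity solutions for fully nonlinear degenerate elliptic equations with oblique derivative boundary conditions. When $\alpha+\beta<1$, we show that uniqueness in law and the comparison principle both fail in every dimension $d\ge3$. This determines the exact trade-off between the smooth directions required by Dupuis and Ishii and the smooth domains required by Barles.

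\vspace{0.2cm}
\noindent 2020 \textit{Mathematics Subject Classification.} 35D40, 35J25, 60H10, 60J60.
\end{abstract}

\maketitle

\section{Introduction}

This article determines how smooth a domain and a field of reflection directions must be for degenerate stochastic differential equations (SDE) with oblique reflection to be well posed. It answers the same question for oblique derivative problems for degenerate partial differential equations (PDE). For a boundary of class $\mathcal{C}^{1,\alpha}$ and directions of class $\mathcal{C}^{1,\beta}$, the condition is in both cases
\[
\alpha+\beta\ge1 .
\]
It is sufficient in all dimensions and cannot be weakened in dimension three or higher.

For SDEs, the theory of normal reflection goes back to Tanaka \cite{T}, Lions and Sznitman \cite{LS} and Saisho \cite{S}; see \cite{HMY} for more recent extensions. Oblique reflection along a $\mathcal{C}^2$ field in a smooth domain was treated in \cite{LS}. The smoothness assumptions were then relaxed in two different ways. Dupuis and Ishii \cite{DI93} kept the $\mathcal{C}^2$ field and allowed Lipschitz domains, and Lundstr\"om and \"Onskog \cite{LO} carried their theorem over to time-dependent domains. Barles and Lions \cite{BL} kept the smooth domain and allowed Lipschitz fields. Less regularity can suffice when the noise is nondegenerate, as the theorem of Bass and Burdzy \cite{BB} on reflecting Brownian motion shows. We make no nondegeneracy assumption.

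The PDE literature is divided in the same way. After the work of Lions \cite{L} on first-order equations, comparison principles for second-order equations were proved by Dupuis and Ishii \cite{DI90} for Lipschitz domains and $\mathcal{C}^2$ fields, and by Ishii \cite{I} for $\mathcal{C}^1$ domains and $\mathcal{C}^{1,1}$ boundary operators; see also \cite{IS,LO}. Barles \cite{B93,B99} needs only Lipschitz boundary operators, but assumes a $\mathcal{W}^{3,\infty}$ boundary. One may ask whether the weak hypotheses of the two theories can be imposed simultaneously and, if not, what happens in between. As far as we know, these questions have remained open. We show that they cannot be imposed simultaneously, and we find the dividing line. The positive result is, to our knowledge, new already for Lipschitz fields in $\mathcal{C}^2$ domains.

We take our strategy from \cite{LO}, which builds on \cite{DI90,DI93}. One replaces a power of $|x-y|$ by a test function that is almost constant in the direction of reflection when $x-y$ is almost tangent to the boundary. That one function then gives uniqueness for both the SDE and the PDE. The Hessian of the test function in \cite{LO} contains second derivatives of the field, so a different construction is needed here. We mollify the field and the normal at every dyadic scale $\ell$ and multiply the corresponding oblique projections. On a nearly tangent vector, passing to the next scale changes the product by $O(\ell^{1+\beta}\ell^{\alpha})$. This change has bounded second derivatives when $\alpha+\beta\ge1$. The scale is then selected by taking a minimum. The idea of smoothing the boundary operator at a scale that depends on the angle with the boundary is due to Barles \cite{B93,B99}.

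In our counterexample, one solution stays on the boundary because the reflection cancels its drift, while another solution escapes. Gassiat's example \cite{G} for reflected rough differential equations has the same feature. There the escape is caused by a signal rougher than Brownian motion. Here the noise is Brownian, and the escape is caused by oscillations of the boundary that are in phase with those of the field.

Section \ref{sec:pre} contains the assumptions and the main results. The test functions are constructed in Section \ref{sec:test}. They are applied to SDEs in Section \ref{sec:sde} and to PDEs in Section \ref{sec:pde}. Section \ref{sec:ex} is devoted to the counterexample.

\section{Preliminaries and main results}\label{sec:pre}

We write $\ip{\cdot}{\cdot}$ and $|\cdot|$ for the Euclidean inner product and norm on $\R^d$, $d\ge2$. Matrices and higher derivatives carry the operator norm, and $(p\otimes q)z=p\ip{q}{z}$. The space of symmetric $d\times d$ matrices is $\mathbb{S}^d$. By $\mathcal{C}^{1,0}$ we mean the class of Lipschitz functions.

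\subsection{Assumptions on the domain and the reflection field}

Let $0<\alpha\le1$ and $0\le\beta\le1$. We assume that
\begin{equation}\label{dom}
\Omega\subset\R^d\text{ is a bounded domain with boundary of class }\mathcal{C}^{1,\alpha},
\end{equation}
and denote its inward unit normal by $\nu$. The direction of reflection is a field $\gamma$ with
\begin{equation}\label{field}
\gamma\in\mathcal{C}^{1,\beta}(\R^d,\R^d),\qquad \ip{\gamma}{\nu}>0\quad\text{on }\partial\Omega .
\end{equation}
Thus $\gamma$ points inward, both for SDEs and for PDEs. Writing the boundary locally as a graph, we see that \eqref{dom} implies
\begin{equation}\label{secant}
\ip{y-x}{\nu(x)}\ge-C|x-y|^{1+\alpha},\qquad x\in\partial\Omega,\ y\in\cl .
\end{equation}

\subsection{Main results for SDEs}

We assume that
\begin{equation}\label{lip}
b:\R^d\to\R^d\text{ and }\sigma:\R^d\to\R^{d\times m}\text{ are Lipschitz continuous.}
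\end{equation}

\begin{definition}
A solution starting at $x\in\cl$ consists of an $m$-dimensional Wiener process $W$ on a filtered probability space satisfying the usual conditions, and continuous adapted processes $X$ and $L$, such that $X_t\in\cl$, $L$ is nondecreasing, $L_0=0$, and
\begin{equation}\label{sde}
\begin{gathered}
X_t=x+\int_0^tb(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s+\int_0^t\gamma(X_s)\,dL_s,\\
\int_0^\infty 1_{\{X_s\in\Omega\}}\,dL_s=0 .
\end{gathered}
\end{equation}
It is strong if $(X,L)$ is adapted to the completed filtration of $W$.
\end{definition}

\begin{theorem}\label{thm:sde}
Assume \eqref{dom}, \eqref{field} and \eqref{lip}, with $\alpha+\beta\ge1$. Then, for every $x\in\cl$, equation \eqref{sde} has a strong solution and pathwise uniqueness holds.
\end{theorem}

\begin{theorem}\label{thm:sdeex}
Let $d\ge3$ and $\alpha+\beta<1$. There exist $\Omega$, $\gamma$, $b$ and $\sigma$ satisfying \eqref{dom}, \eqref{field} and \eqref{lip}, with $m=1$, for which \eqref{sde} has two solutions with the same starting point and different laws. Pathwise uniqueness fails as well.
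\end{theorem}

\subsection{Main results for PDEs}

We consider the problem
\begin{equation}\label{pde}
\begin{aligned}
F(x,u,Du,D^2u)&=0&&\text{in }\Omega,\\
-\ip{\gamma(x)}{Du}+f(x,u)&=0&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
under the stationary form of the hypotheses in \cite{LO}. The functions $F$ and $f$ are continuous on $\cl\times\R\times\R^d\times\mathbb{S}^d$ and $\partial\Omega\times\R$, respectively, and $F$ is nonincreasing in its matrix argument. For some $\lambda>0$,
\begin{equation}\label{F1}
r\mapsto F(x,r,p,X)-\lambda r\quad\text{and}\quad r\mapsto f(x,r)\quad\text{are nondecreasing.}
\end{equation}
Put $\mathcal{J}=\left(\begin{smallmatrix}I&-I\\-I&I\end{smallmatrix}\right)$. There is a modulus of continuity $m_1$ such that, for all $\mu\ge1$,
\begin{equation}\label{F2}
\begin{gathered}
F(y,r,p,Y)-F(x,r,p,X)\le m_1\big(|x-y|(1+|p|)+\mu|x-y|^2\big)\\
\text{whenever}\quad-\mu I\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\mu\mathcal{J}.
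\end{gathered}
\end{equation}
Finally, there are a neighbourhood $U$ of $\partial\Omega$ and a modulus $m_2$ such that
\begin{equation}\label{F3}
|F(x,r,p,X)-F(x,r,q,Y)|\le m_2(|p-q|+|X-Y|),\qquad x\in U\cap\cl .
\end{equation}
These hypotheses hold for Bellman and Isaacs operators with uniformly bounded and Lipschitz coefficients and a positive discount rate. Viscosity solutions are defined in Section \ref{sec:pde}.

\begin{theorem}\label{thm:pde}
Assume \eqref{dom}, \eqref{field} and \eqref{F1}--\eqref{F3}, with $\alpha+\beta\ge1$. If $u\in USC(\cl)$ is a viscosity subsolution and $v\in LSC(\cl)$ is a viscosity supersolution of \eqref{pde}, then $u\le v$ on $\cl$. Moreover, \eqref{pde} has a unique continuous viscosity solution.
\end{theorem}

\begin{theorem}\label{thm:pdeex}
Let $d\ge3$ and $\alpha+\beta<1$. There exist $\Omega$ and $\gamma$ satisfying \eqref{dom} and \eqref{field}, and a linear operator $F$ satisfying \eqref{F1}--\eqref{F3} with $f=0$, such that \eqref{pde} has a bounded subsolution $u\in USC(\cl)$ and a bounded supersolution $v\in LSC(\cl)$ with $u>v$ at some point.
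\end{theorem}

\begin{remark}
The $\mathcal{C}^2$ assumption on the field in \cite{DI90,DI93,LO} therefore cannot be replaced by $\mathcal{C}^{1,\beta}$ for any $\beta<1$. Likewise, for Lipschitz fields, a $\mathcal{C}^{1,1}$ boundary is enough and no $\mathcal{C}^{1,\alpha}$ boundary with $\alpha<1$ is. The limiting case of a $\mathcal{C}^1$ boundary and a $\mathcal{C}^{1,1}$ field is covered, for PDEs, by \cite{I}.
\end{remark}

\begin{remark}
We do not know whether the condition $\alpha+\beta\ge1$ is necessary when $d=2$. Unlike \cite{B93,B99,I}, we do not treat boundary conditions that are nonlinear in the gradient.
\end{remark}

\section{The test functions}\label{sec:test}

In this section $\alpha+\beta\ge1$. Lowering $\beta$, we may assume that $\beta=1-\alpha$. We may also assume that $\gamma$ has compact support, and we extend $\nu$ to a bounded $\mathcal{C}^{0,\alpha}$ field on $\R^d$. Let $V$ be an open neighbourhood of $\partial\Omega$ on which $\ip{\gamma}{\nu}$ has a positive lower bound.

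Put $\ell_j=2^{-j}$. Let $\gamma_j$ and $\nu_j$ be the convolutions of $\gamma$ and $\nu$ with an even mollifier at scale $\ell_j$. For $j\ge j_0$, where $j_0$ is large, define on $V$
\[
\delta_j=\gamma_{j+1}-\gamma_j,\qquad n_j=\frac{\nu_j}{\ip{\nu_j}{\gamma_j}},\qquad n=\frac{\nu}{\ip{\nu}{\gamma}} .
\]
The letter $C_0$ denotes constants that depend only on $\Omega$, $\gamma$ and the integer $k$ introduced below. In particular, they do not depend on $j_0$. The usual estimates for mollifiers give $|D\gamma_j|\le C_0$, $|D^2\gamma_j|\le C_0\ell_j^{-\alpha}$, and
\begin{align}
|\gamma_j-\gamma|&\le C_0\ell_j^{2-\alpha},&|D^i\delta_j|&\le C_0\ell_j^{2-\alpha-i},\quad i=0,1,2,\label{molg}\\
|n_j-n|&\le C_0\ell_j^{\alpha},&|D^in_j|&\le C_0\ell_j^{\alpha-i},\quad i=1,2.\label{moln}
\end{align}
Define matrix fields on $V$ by
\begin{equation}\label{Mdef}
M_{j_0}=I-\gamma_{j_0}\otimes n_{j_0},\qquad M_{j+1}=M_j-(M_j\delta_j)\otimes n_{j+1}.
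\end{equation}
Since $\ip{n_j}{\gamma_j}=1$, induction gives $M_j\gamma_j=0$. Hence $M_{j+1}=M_j(I-\gamma_{j+1}\otimes n_{j+1})$, so $M_j$ is the product of the oblique projections at the scales $\ell_{j_0},\dots,\ell_j$.

\begin{lemma}\label{lem:M}
If $j_0$ is large, then on $V$, for all $j\ge j_0$, $z\in\R^d$ and $i=0,1,2$,
\begin{gather}
|M_j|\le C_0,\qquad |M_j\gamma|\le C_0\ell_j^{2-\alpha},\qquad |D^i(M_j\delta_j)|\le C_0\ell_j^{2-\alpha-i},\label{M1}\\
|M_jz|\ge\tfrac12|z|-C_0|\ip{n_j}{z}|.\label{M2}
\end{gather}
\end{lemma}

\begin{proof}
The norms $\|G\|_j=\sup_V(|G|+\ell_j|DG|+\frac12\ell_j^2|D^2G|)$ are submultiplicative and nonincreasing in $j$. By \eqref{molg} and \eqref{moln},
\[
\|M_{j_0}\|_{j_0}\le C_0,\qquad \|M_{j+1}\|_{j+1}\le(1+C_0\ell_j^{2-\alpha})\|M_j\|_j .
\]
Hence $\|M_j\|_j\le C_0$. Together with \eqref{molg} and $M_j\gamma=M_j(\gamma-\gamma_j)$, this proves \eqref{M1}. Finally, $|M_j-M_{j_0}|+|n_j-n_{j_0}|\le C_0\ell_{j_0}^\alpha$, so
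\[
M_jz=z-\gamma_{j_0}\ip{n_j}{z}+O(\ell_{j_0}^\alpha|z|),
\]
which gives \eqref{M2}.
\end{proof}

The next lemma replaces Lemma 3.2 of \cite{LO}. Its test function is a minimum of smooth functions. This is enough, because both applications use only upper bounds on second derivatives.

\begin{lemma}\label{lem:test}
There exist an even integer $k\ge4$, an integer $j_0$, constants $c,C>0$ and functions $w_j\in\mathcal{C}^\infty(V\times\R^d)$, $j\ge j_0$, with the following properties. Let $j_0<J\le\infty$ and $w^J=\inf_{j_0\le j\le J}w_j$. On the set where $x\in V$ and $z=x-y$ satisfies $|z|\le1$, the function $w^J$ is continuous, the infimum is attained, and
\begin{equation}\label{w1}
c|z|^k\le w^J(x,y)\le C|z|^k .
\end{equation}
If $j$ attains the infimum at $(x,y)$, then at that point
\begin{gather}
|D_yw_j|\le C|z|^{k-1},\qquad |D_xw_j+D_yw_j|\le C|z|^k,\label{w2}\\
\pm D^2w_j\le C\log(e/|z|)\big(|z|^{k-2}\mathcal{J}+|z|^kI\big),\label{w3}\\
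\ip{\gamma(x)}{D_xw_j}\le C(|z|^k+2^{-J})\quad\text{if }x\in\partial\Omega,\ y\in\cl,\label{w4}\\
\ip{\gamma(y)}{D_yw_j}\le C(|z|^k+2^{-J})\quad\text{if }y\in\partial\Omega,\ x\in\cl.\label{w5}
\end{gather}
The right-hand side of \eqref{w3} is read as zero when $z=0$.
\end{lemma}

\begin{proof}
Fix an even integer $k$ with $\alpha k\ge3$, and set $w_j(x,y)=Q_j(x,x-y)$, where
\begin{equation}\label{Q}
Q_j(x,z)=|M_j(x)z|^k+A\ell_j^2|z|^k+A\ell_j^2\left(\frac{\ip{n_j(x)}{z}}{\kappa\ell_j^\alpha}\right)^k+\frac{A|z|^{k+4}}{\ell_j^{2}} .
\end{equation}
Let $C_0\ge1$ be the largest of the constants so denoted in this proof. We take $\kappa=4C_0$ and $A=4^kC_0\kappa$. We then take $j_0$ so large that Lemma \ref{lem:M} applies, $A\ell_{j_0}^\alpha\le1$, and $\ip{n_j}{\gamma}\ge\frac12$ on $V$ for $j\ge j_0$. Constants denoted by $C$ may depend on all these choices.

Since $\ell_j^{2-\alpha k}\ge1$, inequality \eqref{M2} gives $Q_j\ge c|z|^k$ for every $j$. Also $Q_{j_0}\le C|z|^k$, so \eqref{w1} holds. Away from $z=0$, the last term in \eqref{Q} makes the infimum a locally finite minimum. Thus it is attained, and $w^J$ is continuous. At $z=0$ all $Q_j$ vanish to second order and there is nothing more to prove. From now on $z\ne0$.

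\smallskip
\emph{Step 1: the minimizing scale.} Put
\[
s_j=\frac{\ip{n_j}{z}}{\kappa\ell_j^\alpha|z|},\qquad \mu_j=\frac{|M_jz|^k}{|z|^k},
\]
so that
\[
|z|^{-k}Q_j=\mu_j+A\ell_j^2(1+s_j^k)+A|z|^4\ell_j^{-2}.
\]
By \eqref{moln}, \eqref{Mdef} and \eqref{M1},
\begin{equation}\label{adj}
|s_{j+1}-2^\alpha s_j|\le\frac{C_0}{\kappa}=\frac14,\qquad|\mu_{j+1}-\mu_j|\le C_0\kappa\ell_j^2|s_{j+1}|\le\frac A4\ell_j^2|s_{j+1}| .
\end{equation}
Let $j$ be a minimizing index and write $\ell=\ell_j$. We claim that
\begin{equation}\label{sel1}
|s_j|\le C\quad\text{and}\quad|z|\le C\ell,
\end{equation}
and that
\begin{equation}\label{sel2}
j=J\quad\text{or}\quad\ell\le2|z|\quad\text{or}\quad|s_j|>\tfrac14 .
\end{equation}
For $j=j_0$, \eqref{sel1} is clear. For $j>j_0$, divide the inequality $Q_j\le Q_{j-1}$ by $A\ell^2|z|^k$ and use \eqref{adj}. This gives
\[
s_j^k+\frac34\frac{|z|^4}{\ell^4}\le3+|s_j|+4s_{j-1}^k\le3+|s_j|+4\cdot2^{-\alpha k}\big(|s_j|+\tfrac14\big)^k .
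\]
As $4\cdot2^{-\alpha k}\le\frac12$, we obtain \eqref{sel1}. Next suppose that $j<J$ and $|s_j|\le\frac14$. Then $|s_{j+1}|\le1$ by \eqref{adj}, and $Q_j\le Q_{j+1}$ yields
\[
0\le\frac{Q_{j+1}-Q_j}{A\ell^2|z|^k}\le\frac14+\frac24-1+3\frac{|z|^4}{\ell^4}.
\]
Hence $\ell^4\le12|z|^4$, which proves \eqref{sel2}.

\smallskip
\emph{Step 2: derivatives.} By \eqref{Mdef},
\[
M_jz=M_{j_0}z-\sum_{l=j_0}^{j-1}(M_l\delta_l)\ip{n_{l+1}}{z}.
\]
At the point under consideration, \eqref{sel1} and \eqref{moln} give $|\ip{n_{l+1}}{z}|\le C\ell_l^\alpha|z|$ for $l<j$. Thus, at this point,
\[
|D_x^i\ip{n_{l+1}}{z}|\le C\ell_l^{\alpha-i}|z|,\qquad i=0,1,2 .
\]
By \eqref{M1} and the Leibniz rule, the $i$th derivative in $x$ of the $l$th term of the sum is at most $C\ell_l^{2-i}|z|$. This is the place where the relation $\alpha+\beta=1$ is decisive. Also $|D((M_l\delta_l)\otimes n_{l+1})|\le C\ell_l^{1-\alpha}\le C$. Summing over $l$, we get
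\[
|D_x(M_jz)|\le C|z|,\qquad|D_x^2(M_jz)|\le Cj|z|,\qquad|DM_j|\le Cj .
\]
For the third term of \eqref{Q}, let $t=\ip{n_j}{z}/(\kappa\ell^\alpha)$. It is linear in $z$, and
\[
|D_x^it|\le C\ell^{-i}|z|\quad(i=0,1,2),\qquad|D_zt|\le C\ell^{-1},\qquad|D_xD_zt|\le C\ell^{-1}.
\]
The factor $\ell^2$ in front of $t^k$ absorbs these negative powers in all derivatives of order at most two. The last term of \eqref{Q} is controlled by $|z|\le C\ell$. Altogether,
\begin{gather*}
|D_xQ_j|\le C|z|^k,\qquad|D_zQ_j|\le C|z|^{k-1},\\
|D_x^2Q_j|\le Cj|z|^k,\qquad|D_xD_zQ_j|\le Cj|z|^{k-1},\qquad|D_z^2Q_j|\le C|z|^{k-2}.
\end{gather*}
We have $D_xw_j=D_xQ_j+D_zQ_j$ and $D_yw_j=-D_zQ_j$. The second derivative of $w_j$ along $(\xi,\eta)$ is that of $Q_j$ along $(\xi,\xi-\eta)$. Finally, $j\le C\log(e/|z|)$ by \eqref{sel1}. This proves \eqref{w2} and \eqref{w3}.

\smallskip
\emph{Step 3: the boundary inequalities.} Differentiate \eqref{Q} in $z$ along $\gamma(x)$. Using \eqref{M1}, $A\ell^\alpha\le1$ and $|z|\le C\ell$, we find
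\begin{equation}\label{gQ}
\begin{gathered}
\ip{\gamma(x)}{D_zQ_j}=\ell^{2-\alpha}|z|^{k-1}\left(\frac{kA}{\kappa}\ip{n_j}{\gamma}s_j^{k-1}+R\right)+O(|z|^{k+1}),\\
|R|\le2C_0 .
\end{gathered}
\end{equation}
If $j=J$ or $\ell\le2|z|$, then \eqref{sel1} and $\ell^{2-\alpha}\le\ell$ show that \eqref{gQ} is $O(|z|^k+2^{-J})$.

Otherwise $\ell>2|z|$ and $|s_j|>\frac14$, by \eqref{sel2}. The first term in the parentheses then has absolute value at least $\frac k2\,4^{k}C_0\,4^{1-k}\ge8C_0$. Since $k-1$ is odd, the expression in parentheses has the sign of $s_j$. If $x\in\partial\Omega$ and $y\in\cl$, then \eqref{secant} and \eqref{moln} give $\ip{n_j}{z}\le C_0\ell^\alpha|z|$. Thus $s_j\le\frac14$, and so $s_j<-\frac14$. If $y\in\partial\Omega$ and $x\in\cl$, we apply \eqref{secant} at $y$ and use $|\nu(x)-\nu(y)|\le C_0|z|^\alpha$. This gives $s_j\ge-\frac14$, and so $s_j>\frac14$.

In all cases, therefore, $\ip{\gamma(x)}{D_zQ_j}\le C(|z|^k+2^{-J})$ in the situation of \eqref{w4}, and $-\ip{\gamma(x)}{D_zQ_j}\le C(|z|^k+2^{-J})$ in the situation of \eqref{w5}. Since $|D_xQ_j|\le C|z|^k$ and $|\gamma(x)-\gamma(y)|\,|D_zQ_j|\le C|z|^k$, both inequalities follow.
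\end{proof}

\section{Reflected SDEs}\label{sec:sde}

We begin with weak existence and compactness, which need no relation between $\alpha$ and $\beta$. The argument is standard, see for example \cite{KW}, and we include it because it is also used in Section \ref{sec:ex}.

\begin{lemma}\label{lem:weak}
Assume \eqref{dom}, \eqref{field} and \eqref{lip}. Then \eqref{sde} has a solution for every $x\in\cl$. The laws of $(X,L,W)$, for all solutions and all starting points, form a compact set for weak convergence on the space of continuous paths.
\end{lemma}

\begin{proof}
Let $\rho\in\mathcal{C}^1(\R^d)$ be a defining function for $\Omega$, positive in $\Omega$, with $\ip{D\rho}{\gamma}\ge2$ on $\partial\Omega$. Choose $r>0$ such that $\ip{D\rho(\xi)}{\gamma(\xi')}\ge1$ whenever $\xi$ and $\xi'$ lie in a common ball of radius $r$ that meets $\partial\Omega$.

Consider a right-continuous path $X=H+\int\gamma(X_-)\,dL$ in $\cl$. Here $H$ is continuous, and $L$ is nondecreasing, has jumps of size at most $\delta\ge0$, and increases only when $X_-\in\partial\Omega$. We claim that
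\begin{equation}\label{osc}
L_t-L_s+|X_t-X_s|\le C\big(\operatorname{osc}_{[s,t]}H+\delta\big)
\end{equation}
whenever the right-hand side is below a fixed small number. It suffices to bound $L_t-L_s$, and we may assume that $L_t>L_s$. Suppose first that $X$ stays within distance $r$ of $X_s$ on $[s,t]$. Let $t'$ be the first time at which $L$ takes the value $L_t$. Then $\rho(X_{t'})\le C\delta$, and the mean value theorem gives
\[
C\delta\ge\rho(X_{t'})-\rho(X_s)\ge L_t-L_s-C\operatorname{osc}_{[s,t]}H .
\]
This proves \eqref{osc} in that case. Applied up to the first exit from the ball of radius $r/2$ around $X_s$, the estimate shows that no such exit occurs when the right-hand side of \eqref{osc} is small. The claim follows.

For small $\delta>0$, let $X^\delta$ follow the unreflected equation in $\Omega$ and jump from $\xi$ to $\xi+\delta\gamma(\xi)\in\Omega$ each time it reaches a point $\xi\in\partial\Omega$. Let $L^\delta$ be $\delta$ times the number of jumps. By \eqref{osc} the jumps do not accumulate. Since $b$ and $\sigma$ are bounded on $\cl$, \eqref{osc} also shows that $(X^\delta,L^\delta,W)$ is tight as $\delta\to0$, with continuous limits. The integrals in \eqref{sde}, and the identity $\int\rho(X^\delta_-)\,dL^\delta=0$, pass to the limit by \cite[Theorem 2.2]{KP}. Thus every limit is a solution. The same argument with $\delta=0$ gives compactness.
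\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sde}]
By Lemma \ref{lem:weak} and the Yamada--Watanabe theorem, it suffices to prove pathwise uniqueness. Let $(X,L)$ and $(Y,L')$ be solutions with the same $W$ and the same starting point, and let $Z=X-Y$. Since the unreflected equation is pathwise unique, $X$ is almost surely on $\partial\Omega$ at the time $\inf\{t:Z_t\ne0\}$, if this time is finite. We shift to that time. It is then enough to assume that $X_0=Y_0\in\partial\Omega$ and to show that $Z=0$ up to the stopping time $\tau>0$ at which $X$ exits a compact neighbourhood $V'\subset V$ of $\partial\Omega$ or $|Z|$ reaches $1$.

For continuous semimartingales $S$ and $S'$, Tanaka's formula shows that
\[
d(S\wedge S')\le1_{\{S\le S'\}}\,dS+1_{\{S>S'\}}\,dS',
\]
in the sense that the difference is a nonnegative measure. Fix $J<\infty$, and let $j(s)$ be the smallest minimizing index in $w^J(X_s,Y_s)$. By induction on the number of indices,
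\[
w^J(X_t,Y_t)\le\sum_{j=j_0}^J\int_0^t1_{\{j(s)=j\}}\,dw_j(X_s,Y_s),\qquad t\le\tau .
\]
We expand the right-hand side by It\^o's formula. For $j=j(s)$, the drift term is
\[
\ip{D_xw_j+D_yw_j}{b(X)}+\ip{D_yw_j}{b(Y)-b(X)}\le C|Z|^k
\]
by \eqref{w2}. By \eqref{w3} and the Lipschitz continuity of $\sigma$, the second-order term is at most $C\omega(|Z|^k)$, where $\omega(r)=r\log(e/r)$. The terms in $dL$ and $dL'$ are bounded by \eqref{w4} and \eqref{w5}. With $\mathcal{A}_t=t+L_t+L'_t$, we conclude from \eqref{w1} that
\[
|Z_t|^k\le C\int_0^t\big(\omega(|Z_s|^k)+2^{-J}\big)\,d\mathcal{A}_s+N^J_t,\qquad t\le\tau,
\]
where $N^J$ is a stochastic integral with bounded integrand.

Let $\tau_s=\mathcal{A}^{-1}(s)\wedge\tau$. This is a stopping time bounded by $s$. Put $y(s)=E|Z_{\tau_s}|^k$. We take expectations at time $\tau_s$, let $J\to\infty$, and use the concavity of $\omega$ on $[0,1]$. This gives
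\[
y(s)\le C\int_0^s\omega(y(r))\,dr .
\]
Since $\int_{0+}dr/\omega(r)=\infty$, Osgood's lemma implies that $y=0$. Hence $X=Y$. Then also $L=L'$, because $\gamma\ne0$ on $\partial\Omega$.
\end{proof}

\section{Fully nonlinear degenerate elliptic PDEs}\label{sec:pde}

We use the semijets $J^{2,\pm}_{\cl}$ and their closures $\overline J^{2,\pm}_{\cl}$ from \cite{CIL}. A function $u\in USC(\cl)$ is a \emph{viscosity subsolution} of \eqref{pde} if, for all $x\in\cl$ and $(p,X)\in J^{2,+}_{\cl}u(x)$,
\[
F(x,u(x),p,X)\le0,\qquad\text{or}\qquad x\in\partial\Omega\ \text{ and }\ -\ip{\gamma(x)}{p}+f(x,u(x))\le0 .
\]
A \emph{supersolution} $v\in LSC(\cl)$ is defined by using $J^{2,-}_{\cl}v(x)$ and reversing the inequalities. A \emph{solution} is both. By continuity, the semijets may be replaced by their closures.

We need two results from \cite{CIL}. The first is the Dirichlet comparison principle \cite[Theorem 3.3]{CIL}: under \eqref{F1} and \eqref{F2}, a subsolution and a supersolution of $F=0$ in $\Omega$ that are ordered on $\partial\Omega$ are ordered in $\Omega$. The second is the maximum principle for semicontinuous functions \cite[Theorem 3.2]{CIL}. Suppose that $u(x)-v(y)-\psi(x,y)$ has a local maximum on $\cl\times\cl$ at $(x,y)$, where $\psi$ is $\mathcal{C}^2$, and let $\mathcal{H}=D^2\psi(x,y)$. Then for each $\varepsilon>0$ there are $X,Y\in\mathbb{S}^d$ with $(D_x\psi,X)\in\overline J^{2,+}_{\cl}u(x)$, $(-D_y\psi,Y)\in\overline J^{2,-}_{\cl}v(y)$ and
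\begin{equation}\label{CI}
-\big(\varepsilon^{-1}+|\mathcal{H}|\big)I\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\mathcal{H}+\varepsilon\mathcal{H}^2 .
\end{equation}

We also fix a smooth function $a\ge0$, supported in $U$, with $\ip{\gamma}{Da}\le-1$ on $\partial\Omega$. It is obtained by mollifying a suitable function of the defining function $\rho$.

\begin{proof}[Proof of Theorem \ref{thm:pde}]
We follow the outline of \cite{DI90,LO}. The new point is the choice of a subsequence in Step 2, which removes the logarithm in \eqref{w3}. Suppose that $\max(u-v)>0$.

\smallskip
\emph{Step 1: strict boundary conditions.} Replace $u$ by $u-\eta a-\eta'$ and $v$ by $v+\eta a+\eta'$. Here $\eta'>0$ is small, and $\eta>0$ is so small that $m_2(\eta\sup(|Da|+|D^2a|))\le\lambda\eta'$ and the maximum $\Theta$ of the new difference $u-v$ is still positive. By \eqref{F1} and \eqref{F3}, the new $u$ is a subsolution with $f+\eta$ in place of $f$, and the new $v$ is a supersolution with $f-\eta$ in place of $f$. Subtracting a nonnegative constant from $u$ preserves the interior inequality. So the Dirichlet comparison principle shows that $\Theta$ is attained at some $x_0\in\partial\Omega$.

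\smallskip
\emph{Step 2: doubling the variables.} Let $B\subset U\cap V$ be a closed ball centred at $x_0$ with radius at most $\frac12$. Choose $p_0\in\R^d$ with $\ip{\gamma(x_0)}{p_0}=f(x_0,u(x_0))$. For $i\ge1$, let $\Theta_i$ be the maximum over $x,y\in\cl\cap B$ of
\[
u(x)-v(y)-\ip{p_0}{x-y}-|x-x_0|^4-2^iw^\infty(x,y).
\]
Let $(x_i,y_i)$ be a maximum point and $z_i=x_i-y_i$. Then $\Theta_i\ge\Theta$. By \eqref{w1} and semicontinuity,
\begin{equation}\label{conv}
x_i,y_i\to x_0,\qquad u(x_i)\to u(x_0),\qquad v(y_i)\to v(x_0).
\end{equation}
Moreover, $\Theta_{i-1}\ge\Theta_i+2^{i-1}w^\infty(x_i,y_i)$, and hence $\sum_i2^i|z_i|^k<\infty$. As $\sum_i1/i=\infty$, there is a subsequence along which $i2^i|z_i|^k\to0$. Along this subsequence,
\begin{equation}\label{log}
2^i|z_i|^k\log(e/|z_i|)\to0 .
\end{equation}
Indeed, the logarithm is at most $1+i$ if $|z_i|\ge2^{-i}$. Otherwise the expression is at most $|z_i|^{k-1}\log(e/|z_i|)$. We keep to this subsequence.

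Let $j$ be a minimizing index at $(x_i,y_i)$, and put
\[
\psi(x,y)=\ip{p_0}{x-y}+|x-x_0|^4+2^iw_j(x,y).
\]
Since $w^\infty\le w_j$, with equality at $(x_i,y_i)$, the function $u(x)-v(y)-\psi(x,y)$ has a local maximum at $(x_i,y_i)$ for large $i$. Let $p=D_x\psi$, $q=-D_y\psi$ and $\mathcal{H}=D^2\psi$ at this point. By \eqref{w2}, \eqref{w3} and \eqref{log},
\begin{equation}\label{small}
|p-q|\to0,\qquad|z_i||q|\to0,\qquad\pm\mathcal{H}\le\mathcal{N}:=\mu_i\mathcal{J}+e_iI,
\end{equation}
where $\mu_i\ge1$, $\mu_i|z_i|^2\to0$ and $0<e_i\to0$.

\smallskip
\emph{Step 3: the contradiction.} If $x_i\in\partial\Omega$, then \eqref{w4}, \eqref{conv}, \eqref{log} and the choice of $p_0$ give
\[
-\ip{\gamma(x_i)}{p}+f(x_i,u(x_i))+\eta\ge\eta-o(1)>0 .
\]
If $y_i\in\partial\Omega$, then \eqref{w5} and $v(x_0)<u(x_0)$ give in the same way
\[
-\ip{\gamma(y_i)}{q}+f(y_i,v(y_i))-\eta\le-\eta+o(1)<0 .
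\]
So for large $i$ the inequalities for $F$ hold at both points.

The bound $\pm\mathcal{H}\le\mathcal{N}$ implies $\mathcal{H}^2\le|\mathcal{N}|\mathcal{N}$, and $|\mathcal{N}|\le3\mu_i$ for large $i$. Take $\varepsilon=1/(3\mu_i)$ in \eqref{CI}. The resulting matrices satisfy
\[
-8\mu_iI\le\begin{pmatrix}X-2e_iI&0\\0&-(Y+2e_iI)\end{pmatrix}\le8\mu_i\mathcal{J}.
\]
We have $F(x_i,u(x_i),p,X)\le0\le F(y_i,v(y_i),q,Y)$. Hence \eqref{F1}, \eqref{F3} and \eqref{F2} yield
\begin{align*}
\lambda\big(u(x_i)-v(y_i)\big)&\le F(y_i,v(y_i),q,Y)-F(x_i,v(y_i),p,X)\\
&\le m_1\big(|z_i|(1+|q|)+8\mu_i|z_i|^2\big)+2m_2(|p-q|+2e_i).
\end{align*}
By \eqref{conv} and \eqref{small}, the left-hand side tends to $\lambda\Theta>0$ and the right-hand side tends to zero. This contradiction proves the comparison principle.

\smallskip
\emph{Step 4: existence.} Let $K_1\ge\max_{\partial\Omega}|f(\cdot,0)|$. By \eqref{F1}, for large $K_2$ the function $K_1a+K_2$ is a classical supersolution and its negative is a classical subsolution. They are also viscosity super- and subsolutions, because $F$ is degenerate elliptic and $\ip{\gamma}{\nu}>0$. Perron's method \cite[Sections 4 and 7]{CIL} and the comparison principle now give a unique continuous solution.
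\end{proof}

\section{Sharpness of the condition \texorpdfstring{$\alpha+\beta\ge1$}{}}\label{sec:ex}

Let $d\ge3$ and $\alpha+\beta<1$. Increasing $\beta$ slightly, we may assume that $\beta>0$. We display only the first three components of vectors; the others are zero. Subscripts on $K$ below denote partial derivatives.

In the example, the noise moves the particle along a segment $\Lambda\subset\partial\Omega$, where the drift equals $-\gamma$. On one side of $\Lambda$ the boundary has small bumps. They are placed where $\gamma$ tilts away from $\Lambda$. A particle close to $\Lambda$ is reflected on these bumps and is thereby pushed further away.

\subsection{The domain and the coefficients}

Choose $q$ with $q\beta\ge1$ and $q(1-\alpha-\beta)\ge4$, and set
\[
r_i=2^{-i},\qquad\varepsilon_i=r_i^q,\qquad y_i=8\varepsilon_i^{2-\alpha}.
\]
Note that $y_{i-1}\le C\varepsilon_i^{1+\beta}r_i^4$. We may therefore fix $i_0\ge3$ such that, for $i\ge i_0$,
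\begin{equation}\label{i0}
\varepsilon_i^\alpha\le\tfrac12,\qquad4\varepsilon_i^{1-\alpha}\le1,\qquad y_i\le1,\qquad\varepsilon_i^{1+\beta}\Big(\frac{r_i^3}{32}-y_{i-1}\Big)\ge y_{i-1}.
\end{equation}
All sums below run over $i\ge i_0$. Let $\zeta\in\mathcal{C}_c^\infty((1,2))$ and $\chi\in\mathcal{C}^\infty(\R)$ take values in $[0,1]$, with $\zeta=1$ on $[\frac54,\frac74]$, $\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$. Put $\zeta_i(x_1)=\zeta(x_1/r_i)$ and $c_i(x_1)=\cos(x_1/\varepsilon_i)$, and define
\[
g(x_1)=\sum\varepsilon_i^{1+\beta}\zeta_ic_i,\qquad\varphi(x_1,x_2)=\sum\varepsilon_i^{1+\alpha}\zeta_i\,\chi(c_i)\arctan(x_2/\varepsilon_i).
\]
The terms are supported over the disjoint intervals $r_i<x_1<2r_i$. The first and second derivatives of the $i$th term of $g$ are $O(\varepsilon_i^\beta)$ and $O(\varepsilon_i^{\beta-1})$. Those of the $i$th term of $\varphi$ are $O(\varepsilon_i^\alpha)$ and $O(\varepsilon_i^{\alpha-1})$. Hence $g\in\mathcal{C}^{1,\beta}$ and $\varphi\in\mathcal{C}^{1,\alpha}$.

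Let $\Omega$ be a bounded $\mathcal{C}^{1,\alpha}$ domain that coincides with $\{x_3>\varphi(x_1,x_2)\}$ in a neighbourhood of the cube $[-2,2]^d$. Near this cube set
\[
\gamma(x)=(0,g(x_1),1).
\]
This field is oblique, since $|g\,\partial_2\varphi|\le\frac14$. With a partition of unity we extend it to a field satisfying \eqref{field}.

For $x_3\ge0$, let $E_i(x_3)=1-\exp(-x_3/(2\varepsilon_i^2))$ and
\[
K(x_1,x_3)=2\sum\varepsilon_i^{3+\beta}\zeta_ic_iE_i .
\]
The functions $K$, $K_1$, $K_{11}$ and $K_3$ are continuous, and $|K|\le x_3/2$. Since $K_{11}$ and $K_{13}$ are bounded, $K_1$ is Lipschitz. A direct computation gives
\begin{align}
g-K_3&=\sum\varepsilon_i^{1+\beta}\zeta_ic_iE_i=:G,\label{G}\\
\tfrac12K_{11}-K_3&=-g+\sum\varepsilon_i^{3+\beta}\big(\zeta_i''c_i+2\zeta_i'c_i'\big)E_i=:b_2 .\notag
\end{align}
The gradient of the $i$th term in the last sum is $O(\varepsilon_i^\beta/r_i)=O(1)$. So $b_2$ is Lipschitz as well.

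Let $\vartheta$ be a smooth function with $\vartheta=1$ on $[-\frac12,\frac12]$ and $\vartheta=0$ outside $(-1,1)$. Define the Lipschitz fields
\[
\sigma(x)=\vartheta(x_1)\big(1,K_1(x_1,x_3^+),0\big),\qquad b(x)=\big(0,b_2(x_1,x_3^+),-1\big).
\]
The segment $\Lambda=[-1,1]\times\{0\}^{d-1}$ lies in $\partial\Omega$, and
\begin{equation}\label{onL}
\sigma=(\vartheta(x_1),0,0)\quad\text{and}\quad b=-\gamma\qquad\text{on }\Lambda .
\end{equation}

\subsection{Escape from the segment}

\begin{lemma}\label{lem:esc}
There is an $i_1\ge i_0$ such that, for all $l>i_1$, every solution $X=(X^1,\dots,X^d)$ of \eqref{sde} starting at $(0,y_l,0)$ satisfies
\[
P\Big(\sup_{t\le1}X^2_t\ge y_{i_1}/2\Big)\ge\tfrac12 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a monotone quantity.} Put $Y=X^2-K(X^1,(X^3)^+)$, so that $Y_0=y_l$. Let $S$ be the first time at which $|X^1|=\frac12$ or $Y=1$. We first work up to the minimum of $S$, the exit time from $(-2,2)^d$, and the first zero of $X^2$. On this interval $X^1=W$, $X^3=L-t$ and $X^3\ge\varphi(X^1,X^2)\ge0$. It\^o's formula gives
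\[
dY=\big(b_2-\tfrac12K_{11}+K_3\big)\,dt+(g-K_3)\,dL=G(W,X^3)\,dL .
\]
At a boundary point with $x_2>0$, either $x_3=0$ and $G=0$, or $x_3=\varphi>0$. In the second case $\zeta_i>0$ and $c_i>\frac14$ for some $i$, and $G>0$ by \eqref{G}. Thus $Y$ is nondecreasing.

When $X\in\partial\Omega$ we have $X^3=\varphi\le X^2/2\le Y/2+X^3/4$, and hence $X^3\le Y$. Time $0$ is such a time, and $X^3$ decreases while $X\in\Omega$. Therefore
\begin{equation}\label{cone}
0\le X^3\le Y,\qquad Y/2\le X^2\le3Y/2 .
\end{equation}
It follows that $X^2$ stays positive and $X$ stays in the cube up to time $S$. So all of the above holds on $[0,S]$.

\smallskip
\emph{Step 2: good events.} Let $T_i=\inf\{t:W_t=\frac32r_i\}$ and $I_i=[T_i,T_i+r_i^3]$. Let $\mathcal{E}_i$ be the event that
\[
|W_t-\tfrac32r_i|\le\tfrac14r_i\ \text{ on }I_i,\qquad\big|\{t\in I_i:c_i(W_t)\ge\tfrac12\}\big|\ge\tfrac14r_i^3 .
\]
By Doob's inequality, the first condition fails with probability at most $16r_i$. For the second, let $\Psi$ be periodic with $\frac12\Psi''=1_{\{\cos\ge1/2\}}-\frac13$. It\^o's formula for $\varepsilon_i^2\Psi(W/\varepsilon_i)$ gives
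\[
E\Big(\int_{I_i}\big(1_{\{c_i(W_t)\ge1/2\}}-\tfrac13\big)\,dt\Big)^2\le C\varepsilon_i^2r_i^3 .
\]
So the second condition fails with probability at most $C\varepsilon_i^2r_i^{-3}\le Cr_i$. Thus $\sum P(\mathcal{E}_i^c)<\infty$. Note also that $T_i+r_i^3<T_{i-1}$ on $\mathcal{E}_i$.

\smallskip
\emph{Step 3: passing to the next scale.} We claim that, on $\mathcal{E}_i\cap\{T_{i-1}\le S\}$,
\begin{equation}\label{next}
Y_{T_i}\ge y_i\quad\Longrightarrow\quad Y_{T_{i-1}}\ge y_{i-1}.
\end{equation}
We may assume that $Y_{T_i}<y_{i-1}$, so that $X^3_{T_i}\le y_{i-1}$ by \eqref{cone}. Let $h_i=\frac14\varepsilon_i^{1+\beta}E_i$. During $I_i$ we have $\zeta_i(W)=1$. By the dichotomy in Step 1, $G(W,X^3)\ge h_i(X^3)$ whenever $X\in\partial\Omega$. Since $dL=dt+dX^3$ and $0\le h_i\le\varepsilon_i^{1+\beta}$,
\[
Y_{T_{i-1}}\ge\int_{I_i}h_i(X^3)\,dt+\int_{I_i}h_i(X^3)\,dX^3\ge\int_{I_i}h_i(X^3)\,dt-\varepsilon_i^{1+\beta}y_{i-1}.
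\]
During $I_i$ we also have $X^2\ge y_i/2=4\varepsilon_i^{2-\alpha}$. At times when $c_i(W)\ge\frac12$, it follows that
\[
X^3\ge\varphi(W,X^2)\ge\varepsilon_i^{1+\alpha}\arctan(4\varepsilon_i^{1-\alpha})\ge2\varepsilon_i^2,
\]
and hence $h_i(X^3)\ge\varepsilon_i^{1+\beta}/8$. These times have measure at least $r_i^3/4$. Thus $Y_{T_{i-1}}\ge\varepsilon_i^{1+\beta}(r_i^3/32-y_{i-1})$, and \eqref{next} follows from \eqref{i0}.

\smallskip
\emph{Step 4: conclusion.} Choose $i_1$ so large that, with probability at least $\frac12$, all $\mathcal{E}_i$ with $i>i_1$ occur, $T_{i_1}\le1$, and $W>-\frac12$ on $[0,T_{i_1}]$. This choice does not depend on $l$. On this event, either $Y$ reaches $1$ before $T_{i_1}$, or $T_{i_1}\le S$. In the latter case, $Y_{T_l}\ge y_l$ and \eqref{next} give $Y_{T_{i_1}}\ge y_{i_1}$. In both cases \eqref{cone} shows that $X^2$ reaches $y_{i_1}/2$ by time $1$.
\end{proof}

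\begin{proof}[Proof of Theorem \ref{thm:sdeex}]
Let $\xi$ be the strong solution of $d\xi=\vartheta(\xi)\,dW$, $\xi_0=0$. It stays in $[-1,1]$. By \eqref{onL}, the pair $X=(\xi,0,0)$, $L_t=t$ is a strong solution of \eqref{sde} that starts at the origin and never leaves $\Lambda$.

On the other hand, Lemma \ref{lem:weak} provides solutions starting at $(0,y_l,0)$. Along a subsequence they converge in law to a solution starting at the origin. The event in Lemma \ref{lem:esc} is closed in path space, so this solution leaves $\Lambda$ with probability at least $\frac12$. The two laws are therefore different. The first solution is strong, so it can be realized with the Wiener process of the second, and pathwise uniqueness fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pdeex}]
Let $h(x)=\min\{1,\operatorname{dist}(x,\Lambda)\}$ and $\mathcal{L}\psi=\frac12\ip{D^2\psi\,\sigma}{\sigma}+\ip{b}{D\psi}$. Consider the problem
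\[
u-\mathcal{L}u-h=0\ \text{ in }\Omega,\qquad-\ip{\gamma}{Du}=0\ \text{ on }\partial\Omega .
\]
Its coefficients are Lipschitz, so \eqref{F1}--\eqref{F3} hold.

Let $v=0$ on $\Lambda$ and $v=1$ on $\cl\setminus\Lambda$. This function is lower semicontinuous. Off $\Lambda$ it agrees locally with the classical supersolution $1$. Suppose that $\psi$ is $\mathcal{C}^2$ and $v-\psi$ has a local minimum at $x\in\Lambda$. Then $\psi|_\Lambda$ has a local maximum at $x$. Hence $\vartheta^2\partial_1^2\psi\le0$ at $x$, also if $x$ is an endpoint of $\Lambda$, where $\vartheta=0$. By \eqref{onL},
\[
v-\mathcal{L}\psi-h\ge\ip{\gamma}{D\psi}\quad\text{at }x .
\]
So at least one of $v-\mathcal{L}\psi-h$ and $-\ip{\gamma}{D\psi}$ is nonnegative at $x$. Thus $v$ is a supersolution.

To obtain a subsolution we use a standard construction, compare \cite{CK}. Let
\[
u(x)=\sup E\int_0^\infty e^{-t}h(X_t)\,dt,
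\]
where the supremum is over all solutions of \eqref{sde} starting at $x$. By Lemma \ref{lem:weak}, the supremum is attained and $u$ is upper semicontinuous. The escaping solution constructed above shows that $u(0)>0=v(0)$.

Suppose that $u$ is not a subsolution. Then there are a point $x$, a $\mathcal{C}^2$ function $\psi$ with $\psi(x)=u(x)$, and a closed ball $B$ centred at $x$ such that
\[
u\le\psi\ \text{ and }\ \psi-\mathcal{L}\psi-h>0\ \text{ on }B\cap\cl,\qquad\ip{\gamma}{D\psi}<0\ \text{ on }B\cap\partial\Omega .
\]
Take an optimal solution starting at $x$, realized on the canonical path space. Let $\tau>0$ be the minimum of $1$ and the hitting time of $\partial B$. Conditionally on the past at time $\tau$, the shifted process is almost surely a solution starting at $X_\tau$. Hence, by It\^o's formula,
\begin{align*}
u(x)&\le E\Big[\int_0^\tau e^{-t}h(X_t)\,dt+e^{-\tau}u(X_\tau)\Big]\\
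&\le E\Big[\int_0^\tau e^{-t}h(X_t)\,dt+e^{-\tau}\psi(X_\tau)\Big]<\psi(x).
\end{align*}
This contradicts $\psi(x)=u(x)$. So $u$ is a subsolution, and the proof is complete.
\end{proof}

\end{document}
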